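# Finitely presented purely infinite simple models in bivariant algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field, every algebra of countable dimension is $kk$-equivalent to a finitely generated, unital, central, simple purely infinite algebra, with any prescribed class of the unit. The model can be taken finitely presented exactly when the $kk$-class contains a recursively presented algebra. This covers the whole triangulated subcategory generated by the ground field. We also prove Cortiñas's theorems on twisted Katsura algebras in every characteristic, with the optimal matrix size.

## 1. Introduction

Throughout, $\ell$ is an arbitrary field. Algebras, subalgebras and homomorphisms need not be unital. Let $j:\mathrm{Alg}_\ell\to kk$ be the bivariant K-theory of Cortiñas and Thom [CT]. We write $R\sim R'$ if $j(R)\cong j(R')$, and call a homomorphism an *equivalence* if $j$ inverts it.

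An algebra is *simple purely infinite* (SPI) if it is simple and every nonzero right ideal contains an infinite idempotent. We abbreviate finitely generated and finitely presented to f.g. and f.p., and put $L_1=\ell[t,t^{-1}]$.

### Known results

Cortiñas [C, Theorem 1.8] proved that the cone of any endomorphism of $j(L_1)^n$ is represented by a twisted Katsura algebra $\mathcal O^C_{A,B}$, where $(A,B)$ is a KSPI pair of size $2n$. Here KSPI means that $A$ is irreducible, $A_{vv}\ge2$ and $B_{vv}=1$ for all $v$. He proved that these algebras are SPI in characteristic zero [C, Corollary 1.4], and simple in any characteristic under an additional Hausdorffness hypothesis [C, §5]. This is the most general realization theorem for $kk$-classes by SPI algebras that I know of.

There are several related results.

- Aakre and Szakács [AS] characterize simplicity of untwisted Katsura algebras of finite matrices over every field.
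- Ara, Goodearl and Pardo [AGP] realize every countable abelian group as $K_0$ of an SPI algebra.
- By a theorem of Kirchberg, every separable nuclear C\*-algebra is $KK$-equivalent to a Kirchberg algebra. Kumjian [Ku] constructed such models from Pimsner's Toeplitz algebras [P].
- Lescure [Le] proved the algebraic version of Pimsner's equivalence between a ring and its Toeplitz ring.

### New results

Call $R$ *recursively presented* if $R\cong\ell\otimes_{\ell_0}R_0$, where $\ell_0\subset\ell$ is a finitely generated (hence computable) subfield, and the $\ell_0$-algebra $R_0$ is given by a sequence of generators and a recursively enumerable (r.e.) set of relations. Every f.p. algebra is recursively presented.

**Theorem A.** *Let $R$ be an algebra of countable dimension and let $\xi\in KH_0(R)$.*

*(a) There are a f.g. unital central SPI algebra $S$ and an isomorphism $j(R)\cong j(S)$ sending $\xi$ to $[1_S]$.*

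*(b) One can choose $S$ finitely presented if and only if $R\sim R'$ for some recursively presented $R'$.*

**Theorem B.** *Let $X$ belong to the triangulated subcategory of $kk$ generated by $j(\ell)$, and let $\xi:j(\ell)\to X$. Then $(X,\xi)\cong(j(S),[1_S])$ for a f.p. unital central SPI algebra $S$.*

**Theorem C.** *The following hold in every characteristic.*

*(a) If $(A,B)$ is a KSPI pair of finite or countable row-finite matrices, then $\mathcal O^C_{A,B}$ is SPI for every twist $C$.*

*(b) The cone of any endomorphism of $j(L_1)^n$, $n\geq1$, is represented by some $\mathcal O^C_{A,B}$ with $(A,B)$ KSPI of size $n+1$. For the zero endomorphism no smaller size is possible.*

*(c) With size $n+2$, one can also make all entries of $A$ and $B$ nonzero, so that $\mathcal O^C_{A,B}$ is $K$-regular.*

Theorem B covers cones of all maps $j(L_1)^m\to j(L_1)^n$, and all iterated cones and shifts of these. For this it is necessary to leave the class of twisted Katsura algebras: those of finite size have $KH_{-1}=0$, whereas a shift of $j(\ell)$ has $KH_{-1}=\mathbb Z$. I do not claim that the algebras in Theorems A and B are $K$-regular.

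Theorem A(b) applies to every f.g. commutative algebra and to the group algebra of every f.p. group. It needs no hypothesis on the word problem, although over a computable field an algebra with unsolvable word problem cannot be *embedded* in a f.p. simple algebra.

Section 4 follows the method of Pimsner and Kumjian. The main new steps are those that give finite presentation: Propositions 4.2, 6.1 and 7.2.

## 2. Preliminaries

For a countable set $Y$, let $M_YR$ denote the finitely supported $Y\times Y$ matrices over $R$, and $\mathbb B_YR$ the row- and column-finite ones. We omit $R$ when $R=\ell$, and put $M_\infty=M_{\mathbb N}$, where $0\in\mathbb N$. Matrix units are written $\varepsilon_{ik}$, and $R^+$ is the unitalization of $R$. An algebra $R$ is f.p. if and only if $R^+$ is.

Put $\Omega=z(z-1)\ell[z]$ and $\sigma=(t-1)L_1$. We use the following standard facts from [CT].

**(K1)** The functor $j$ is invariant under polynomial homotopy. All corner embeddings $R\to M_YR$ induce the same isomorphism. Extensions naturally give distinguished triangles. Tensoring with an algebra descends to $kk$. Finally, $\hom(j(\ell),j(R))=KH_0(R)$.

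**(K2)** If $R=\bigoplus_{n\ge0}R_n$ is graded, then $R_0\to R$ is an equivalence. So is every surjection with nilpotent kernel.

**(K3)** The path extension $\Omega\to z\ell[z]\to\ell$ and the Toeplitz extension $M_\infty\to\tau_0\to\sigma$ have middle terms $\sim0$. Thus $\Omega\otimes-$ and $\sigma\otimes-$ are the two mutually inverse shift functors.

**(K4)** Homomorphisms $\phi,\psi:T\to E$ that agree modulo an ideal $I$ define a morphism $j(\phi,\psi):j(T)\to j(I)$, natural in $T$ and in $(E,I)$. If $\phi=\psi+\theta$ for a homomorphism $\theta:T\to I$ orthogonal to $\psi$, then $j(\phi,\psi)=j(\theta)$. This is a formal consequence of (K1); see [CMR, Proposition 3.3].

We also use these facts from [AGP, §§1–2]. A nonzero unital ring is SPI if and only if it is not a division ring and for every $x\ne0$ there are $a,b$ with $axb=1$. In such a ring every class in $K_0$ is that of a nonzero idempotent of the ring, and every nonzero corner is SPI.

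For homotopies we fix
$$u_0=1-z^2,\qquad u_1=z,\qquad u_2=2z-z^3,\qquad\text{so that}\quad u_0^2+u_1u_2=1.$$

**Lemma 2.1.** *Given $\xi\in KH_0(R)$, there are $n\geq 0$ and an isomorphism $j(R)\cong j((\sigma\otimes\Omega)^{\otimes n}\otimes R)$ carrying $\xi$ into the image of $K_0\to KH_0$.*

*Proof.* We have $KH_0(R)=\operatorname{colim}_nK_{-n}(\Omega^{\otimes n}\otimes R)$ along the boundary maps of the path extension [C2, §5]. So for some $n$ the image of $\xi$ in $KH_{-n}(\Omega^{\otimes n}\otimes R)$ comes from $K_{-n}$. By Bass's fundamental theorem, the Toeplitz boundary map $K_{-k}(\sigma\otimes R')\to K_{-k-1}(R')$ is onto for all $R'$ and $k\ge0$. Apply this $n$ times. All these boundary maps commute with $K\to KH$, and by (K3) they act on $KH$ through isomorphisms in $kk$. ∎

The next lemma is a variant of the usual rotation argument for Morita invariance; compare [Bu] and [Le, §2].

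**Lemma 2.2.** *If $E$ has countable dimension and $e\in E$ is idempotent, then $eEe\to EeE$ is an equivalence.*

*Proof.* Put $N=eEe$. For an arbitrary $Y\times Y$ matrix $Q$ over $N$, let $K_Q$ be the space $M_YN$ with product $x*y=xQy$. If $\alpha$ is column-finite, $\beta$ is row-finite and $\beta Q'\alpha=Q$, then $x\mapsto\alpha x\beta$ is a homomorphism $K_Q\to K_{Q'}$. Call such homomorphisms *standard*. They are closed under composition.

Any two standard maps $K_Q\to K_{Q'}$, given by $(\alpha,\beta)$ and $(\alpha',\beta')$, agree in $kk$. Indeed,
$$x\mapsto\begin{pmatrix}u_0\alpha\\u_1\alpha'\end{pmatrix}x\begin{pmatrix}u_0\beta&u_2\beta'\end{pmatrix}$$
is a homomorphism $K_Q\to M_2(K_{Q'})[z]$ joining them in the two corners.

Choose sequences $(a_i)$ spanning $Ee$ and $(b_i)$ spanning $eE$, with $a_0=b_0=e$. Put $Q_{ik}=b_ia_k$. The homomorphism
$$\mu:K_Q\to EeE,\qquad \mu(x)=\sum a_ix_{ik}b_k,$$
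is onto. If $\mu(x)=0$ then $QxQ=0$. So $\ker\mu$ has cube zero and $\mu$ is an equivalence. It remains to show that the standard map $\iota:N\to K_Q$, $n\mapsto n\varepsilon_{00}$, is an equivalence.

Write $Q=Q_-+Q_+$ with $Q_-$ lower and $Q_+$ upper triangular. The factorization $Q=(Q_-\ \ 1)\binom{1}{Q_+}$ gives a standard map $\kappa:K_Q\to M_{\mathbb N\sqcup\mathbb N}N$. The composites $\kappa\iota$ and $M_{\mathbb N\sqcup\mathbb N}(\iota)\kappa$ are standard, so they agree in $kk$ with corner embeddings. Hence $j(\kappa)$ is invertible, and so is $j(\iota)$. ∎

We include a proof of the following known fact.

**Lemma 2.3.** *Let $T$ be unital and let $p\in T$ be an idempotent with $TpT=T$. If $T$ is f.g. (resp. f.p.), so is $pTp$.*

*Proof.* Write $1-p=\sum_{i=1}^nx_iy_i$ with $x_i\in(1-p)Tp$ and $y_i\in pT(1-p)$, and put $x_0=y_0=p$. Then $\theta(c)=(y_icx_k)_{ik}$ is a homomorphism $T\to M_{n+1}(pTp)$, and $\theta(c)=c\varepsilon_{00}$ for $c\in pTp$. So if the elements $c_\nu$ generate $T$, the entries of the $\theta(c_\nu)$ generate $pTp$.

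Suppose $T$ is f.p. on the $c_\nu$. Define $S'$ by generators $c_{\nu,ik}$ and the following finitely many relations:

- the matrices $(c_{\nu,ik})_{ik}$ satisfy the relations of $T$, and so define $\theta':T\to M_{n+1}S'$;
- $\theta'(p)$ vanishes outside the $(0,0)$ entry;
- $\theta'(y_ic_\nu x_k)_{00}=c_{\nu,ik}$.

Then $c\mapsto\theta'(c)_{00}$ is a surjective homomorphism $pTp\to S'$, with left inverse $c_{\nu,ik}\mapsto y_ic_\nu x_k$. ∎

## 3. Representations and tame algebras

A *representation* of a unital algebra $A$ will mean a unital homomorphism $\rho:A\to\mathbb B_Y$ with $Y$ countably infinite. The finitely supported columns form a left $A$-module $V$, and the finitely supported rows form a right $A$-module $W$. Call $\rho$

- *essential* if $\rho(a)\notin M_Y$ for all $a\ne0$;
- *f.g.* if $V$ and $W$ are f.g. modules;
- *f.p.* if $V$ and $W$ are f.p. modules and $\dim_\ell W\otimes_AV<\infty$.

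The tensor product of f.g. (resp. f.p.) representations of $A$ and $A'$ is a f.g. (resp. f.p.) representation of $A\otimes A'$.

If $\rho$ is injective and $\rho'$ is essential, then $\rho\otimes\rho'$ is essential. To see this, write a nonzero element as $\sum a_\nu\otimes a'_\nu$, with the $a'_\nu$ linearly independent and some entry $\rho(a_1)_{ik}\ne0$. Its $(i,k)$ block is $\rho'(\sum\rho(a_\nu)_{ik}a'_\nu)$, which has infinite support.

**Lemma 3.1** ([GMM]). *Every nonzero unital algebra $A$ of countable dimension has an injective representation.*

*Proof.* Let $V=A^{(\mathbb N)}$, and let $W\subset V^*$ be the right submodule generated by the coordinate functionals of an $\ell$-basis. These are countable-dimensional spaces in nondegenerate duality. Gram–Schmidt, applied alternately on the two sides, gives dual bases (Mackey). In these bases $A$ acts by row- and column-finite matrices. ∎

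Let $L$ be the Leavitt algebra with generators $e_0,e_1,e_0^*,e_1^*$ and relations $e_i^*e_k=\delta_{ik}$ and $e_0e_0^*+e_1e_1^*=1$. It is simple, and $L\sim0$ by [CM, Theorem 5.4]. Hence $B\otimes L\sim0$ for every $B$.

Represent $L$ on the basis $(\delta_n)_{n\in\mathbb N}$ by $e_i\delta_n=\delta_{2n+i}$, with $e_i^*$ acting as the transpose. We regard $L$ as a subalgebra of $\mathbb B_{\mathbb N}$. By simplicity this representation is essential.

**Lemma 3.2.** *For this representation, $V=L/L(e_0-1)$, $W=L/(e_0^*-1)L$, and*
$$L=\ell+(e_0^*-1)L+L(e_0-1).\tag{1}$$
*In particular the representation is f.p.*

*Proof.* In $L/L(e_0-1)$ the class $\bar1$ is fixed by $e_0$. It is therefore fixed by $e_0^*$ and killed by $e_1^*$. So this module is spanned by the elements $\alpha\bar1$, where $\alpha$ is a word in $e_0,e_1$ that is empty or ends in $e_1$. By binary expansion, $\bar1\mapsto\delta_0$ maps these bijectively onto the basis of $V$. Transposition gives the claim for $W$.

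Finally, in $W\otimes_LV=V/(e_0^*-1)V$ we have $\delta_{2n}\equiv\delta_n$ and $\delta_{2n+1}\equiv0$. So this space is spanned by $\delta_0$, which is (1). ∎

We can now make any algebra unital without changing its class. Put
$$U(R)=L\otimes1\ \oplus\ M_\infty\otimes R\ \subset\ \mathbb B_{\mathbb N}\otimes R^+ .$$

**Lemma 3.3.** *The map $R\to U(R)$, $r\mapsto\varepsilon_{00}\otimes r$, is an equivalence. If $R$ is f.g., f.p. or recursively presented, so is $U(R)$.*

*Proof.* The first claim holds because $U(R)/M_\infty R=L\sim0$.

Let $U'$ be the algebra generated by $L$ and $R$, with unit $1_L$, subject to
$$(e_0-1)r=0=r(e_0^*-1)$$
for $r$ in a generating set of $R$. These relations then hold for all $r\in R$. By (1), $RLR\subset R$ in $U'$, so $U'=L+LRL$. By Lemma 3.2, $LRL$ is a quotient of $V\otimes R\otimes W=M_\infty R$. Hence the natural surjection $U'\to U(R)$ is an isomorphism. ∎

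Put $H=L+M_\infty\subset\mathbb B_{\mathbb N}$. Then $H\cong U(\ell)$ is f.p. Its defining representation is f.p., since $V=H\varepsilon_{00}$, $W=\varepsilon_{00}H$ and $W\otimes_HV=\ell$. So every $H^{\otimes k}$ is a f.p. algebra with an injective f.p. representation.

Call an algebra **tame** if it embeds in some $H^{\otimes k}$, $k\geq1$.

**Lemma 3.4.** *Tameness is preserved by subalgebras, tensor products, $M_n(-)$ and $U(-)$. Finitely generated free algebras are tame. The algebras $U(\sigma)$ and $U(\Omega)$ are tame and f.p.*

*Proof.* For the first claim use $M_n\subset H$ and $U(R)\subset H\otimes R^+$, noting that $R\subset H^{\otimes k}$ gives $R^+\subset\ell\times H^{\otimes k}\subset M_2(H^{\otimes k})$.

The words in $e_0,e_1$ are linearly independent, so the elements $e_0^ne_1$ generate a free algebra. The assignment
$$t\mapsto\begin{pmatrix}e_0&e_1e_1^*\\0&e_0^*\end{pmatrix},\qquad t^{-1}\mapsto\begin{pmatrix}e_0^*&0\\e_1e_1^*&e_0\end{pmatrix}$$
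embeds $L_1$ in $M_2L$. So $\Omega$ and $\sigma$ are tame. They are f.p. because $\sigma^+=L_1$ and $\Omega^+=\ell[z^2-z,z^3-z^2]$ are f.g. and commutative. ∎

## 4. Simple purely infinite models

Let $\rho:A\to\mathbb B_Y$ be a representation. Its *Toeplitz algebra* $T$ is generated by $A$, with unit $1_A$, and elements $s_i,t_i$ $(i\in Y)$, subject to
$$as_k=\sum_i\rho(a)_{ik}s_i,\qquad t_ia=\sum_k\rho(a)_{ik}t_k,\qquad t_is_k=\delta_{ik}.\tag{2}$$

**Proposition 4.1.** *If $\rho$ is essential, then $T$ is central and SPI, and $\iota:A\to T$ is an equivalence. If $A$ and $\rho$ are f.g. (resp. f.p.), so is $T$.*

The equivalence is an instance of Pimsner's theorem; compare [Le, Theorem A].

*Proof.* **Finiteness.** Extend $s$ and $t$ linearly to $V$ and $W$. The first two relations in (2) say that $s:V\to T$ and $t:W\to T$ are $A$-module maps. They can therefore be imposed using presentations of the modules $V$ and $W$. Once they hold, the map $w\otimes v\mapsto t_ws_v-(wv)1$ factors through $W\otimes_AV$. So the third relation need only be imposed on a spanning set of $W\otimes_AV$. This proves the last assertion.

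**Equivalence.** Let $Y^*$ be the set of words in $Y$, and put $\varepsilon=\varepsilon_{\emptyset\emptyset}$. The formulas
$$\pi(a)=\sum_{i,k,\alpha}\rho(a)_{ik}\varepsilon_{i\alpha,k\alpha},\qquad\pi(s_i)=\sum_{\alpha\ne\emptyset}\varepsilon_{i\alpha,\alpha},\qquad\pi(t_i)=\sum_{\alpha\ne\emptyset}\varepsilon_{\alpha,i\alpha}$$
define a homomorphism $\pi:T\to\mathbb B_{Y^*}$ with $\pi(1)=1-\varepsilon$. Thus $T\ne0$. Since $t_ias_k=\rho(a)_{ik}$, the map $\iota$ is injective.

Define $h:T\to(\mathbb B_{Y^*}T)[z]$ by
$$\begin{aligned}h(a)&=\pi(a)+a\varepsilon,\\ h(s_i)&=\pi(s_i)+u_0\varepsilon_{i,\emptyset}+u_1s_i\varepsilon,\\ h(t_i)&=\pi(t_i)+u_0\varepsilon_{\emptyset,i}+u_2t_i\varepsilon .\end{aligned}$$
The first two relations in (2) hold for each of the three summands separately. In $h(t_i)h(s_k)$ all mixed products vanish, leaving $\delta_{ik}(1-\varepsilon+u_0^2\varepsilon+u_1u_2\varepsilon)=\delta_{ik}$. So $h$ is a homomorphism, and it agrees with $\pi$ modulo $(M_{Y^*}T)[z]$.

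Let $h_0,h_1$ be its values at $z=0,1$. Since $h_0$ takes values in $\mathbb B_{Y^*}A$, we obtain $\kappa=j(h_0,\pi):j(T)\to j(M_{Y^*}A)$. By (K4),
$$\kappa\circ j(\iota)=j(a\mapsto a\varepsilon),\qquad j(M_{Y^*}\iota)\circ\kappa=j(h_1,\pi)=j(x\mapsto x\varepsilon).$$
Both are isomorphisms. Hence so are $\kappa$ and $j(\iota)$.

**Simplicity.** For $\alpha=i_1\cdots i_n$ put $s_\alpha=s_{i_1}\cdots s_{i_n}$ and $t_\alpha=t_{i_n}\cdots t_{i_1}$. By (2), any $x\ne0$ is a finite sum $\sum s_{\alpha'}a_{\alpha'\beta'}t_{\beta'}$ with $a_{\alpha'\beta'}\in A$. Choose $(\alpha,\beta)$ with $a=a_{\alpha\beta}\ne0$ and $|\alpha|+|\beta|$ minimal.

Consider a nonzero term $t_\alpha s_{\alpha'}a_{\alpha'\beta'}t_{\beta'}s_\beta$. If $\alpha'$ properly extends $\alpha$, the term lies in some $s_iT$. If $\beta'$ properly extends $\beta$, it lies in some $Tt_i$. Otherwise $\alpha',\beta'$ are prefixes of $\alpha,\beta$, and equal them by minimality. So for some finite $Y_0\subset Y$,
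$$t_\alpha xs_\beta\in a+\sum_{i\in Y_0}(s_iT+Tt_i).$$
The matrix $\rho(a)$ is row- and column-finite with infinite support. Hence there are $i,k\notin Y_0$ with $\rho(a)_{ik}\ne0$, and
$$t_{\alpha i}\,x\,s_{\beta k}=\rho(a)_{ik}\in\ell^\times.\tag{3}$$
As $T$ has zero divisors, it is SPI.

If $x$ is central, (3) shows that $t_{\alpha i}s_{\beta k}$ is invertible. This product is $0$, $1$, $s_\mu$ or $t_\mu$ with $\mu\ne\emptyset$, and the last two are zero divisors. So it equals $1$, and $x\in\ell$. ∎

A f.p. algebra need not have a f.p. representation; $\ell$ itself has none. The next construction removes this difficulty.

**Proposition 4.2.** *Let $A\ne0$ be unital and f.g. (resp. f.p. and tame). Then there is an equivalence $A\to T$ with $T$ unital, central, SPI and f.g. (resp. f.p.).*

*Proof.* Say "finite" for f.g. in the first case and f.p. in the second. The algebra $A$ embeds in a finite unital algebra $B_0$ that has an injective finite representation. In the second case take $B_0=H^{\otimes k}$. In the first, embed $A$ in $\mathbb B_{\mathbb N}$ by Lemma 3.1 and adjoin the unilateral shift and its transpose; then $V$ and $W$ are cyclic.

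Put $B=B_0\otimes L$. Then $B$ is finite, $B\sim0$, and $B$ has an essential finite representation. Denote its column and row modules by $V,W$. Let
$$A'=A\otimes1+(1-1_A)\otimes L\subset B.$$
This is isomorphic to $A$ or $A\times L$, and it contains $1_B$. Put
$$D=\begin{pmatrix}B&B&B\\0&A'&B\\0&0&B\end{pmatrix}\subset M_3B .$$
By (K2), the inclusion of $A$ in the middle entry is an equivalence $A\to D$.

The algebra $D$ is finite. Let $f_1,f_2,f_3$ be its diagonal idempotents, and write $b^{(i)}$ for $b$ in the $i$th diagonal entry. Then $D$ is presented by $B\times A'\times B$ and elements $x=f_1xf_2$, $y=f_2yf_3$, subject to
$$a^{(1)}x=xa^{(2)},\qquad a^{(2)}y=ya^{(3)},\qquad b^{(1)}xy=xyb^{(3)},$$
where $a$ and $b$ run over generators of $A'$ and $B$. Indeed, the algebra so presented is spanned by its diagonal together with $B^{(1)}x$, $yB^{(3)}$ and $B^{(1)}xy$, so it maps isomorphically onto $D$.

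The representation of $D\subset M_3B$ on three copies of $V$ is essential. Its column and row modules are $Df_3\otimes_BV$ and $W\otimes_Bf_1D$. These are finite $D$-modules, because $Df_3$ and $f_1D$ are f.g. projective. Their tensor product over $D$ is
$$W\otimes_Bf_1Df_3\otimes_BV=W\otimes_BV.$$
So the representation is finite. Apply Proposition 4.1 to it. ∎

**Corollary 4.3.** *Let $A$ be as in Proposition 4.2 and let $\xi\in KH_0(A)$. Then $(j(A),\xi)\cong(j(S),[1_S])$ for a unital central SPI algebra $S$ that is f.g. (resp. f.p.).*

*Proof.* Apply Lemma 2.1, and then the equivalence
$$(\sigma\otimes\Omega)^{\otimes n}\otimes A\to(U(\sigma)\otimes U(\Omega))^{\otimes n}\otimes A.$$
By Lemma 3.4 the target satisfies the same hypothesis as $A$. So we may assume that $\xi$ comes from $K_0(A)$.

Take $A\to T$ as in Proposition 4.2. The image of $\xi$ comes from $K_0(T)$, so it is $[p]$ for a nonzero idempotent $p\in T$. Put $S=pTp$. It is SPI, and it is central by Morita invariance of the centre. Lemmas 2.2 and 2.3 give the remaining assertions. ∎

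## 5. Finite generation

An $\ell_0$-algebra with a given sequence of generators has an r.e. set of defining relations if and only if the set of *all* polynomials vanishing on the generators is r.e. Hence recursive presentability is preserved by $R\mapsto R^+$, $R\mapsto R[z]$, tensor products, and passage to the subalgebra generated by a computable sequence in $R_0$.

**Lemma 5.1.** *Every algebra $R$ of countable dimension is $kk$-equivalent to a nonzero unital f.g. algebra, which can be chosen recursively presented if $R$ is.*

*Proof.* By Lemma 3.3 we may assume that $R$ is unital. Let $r_0,r_1,\dots$ generate it. Let $F$ be the free nonunital algebra on $x,y,d$. Map $F$ to $\mathbb B_{\mathbb N}R$ by sending $x$ to the shift, $y$ to its transpose and $d$ to $\operatorname{diag}(r_0,r_1,\dots)$. Form the semidirect product $R'=F\ltimes M_\infty R$. Since $F\sim0$ by (K2), we have $R'\sim R$.

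The elements $x,y,d,\varepsilon_{00}$ generate $R'$, because $x^i\varepsilon_{00}y^k=\varepsilon_{ik}$ and $\varepsilon_{0n}d\varepsilon_{n0}=r_n\varepsilon_{00}$. A polynomial in these four elements can be effectively rewritten as an element of $F$ plus a finite matrix of polynomials in the $r_n$. So $R'$ is recursively presented if $R$ is. Take $U(R')$. ∎

Lemma 5.1 and Corollary 4.3 prove **Theorem A(a)**.

## 6. Replacing a finitely presented algebra by a tame one

**Proposition 6.1.** *Every f.p. algebra $R$ is $kk$-equivalent to a nonzero unital f.p. tame algebra.*

*Proof.* Choose a surjection $F\to R$ from a f.g. free nonunital algebra. Then $U(F)\to U(R)$ is a surjection of f.p. algebras, so its kernel is generated as an ideal by finitely many elements $r_1,\dots,r_n$, with $n\ge1$. Put
$$P=M_n(U(F)),\qquad r=\operatorname{diag}(r_1,\dots,r_n),\qquad J=PrP .$$
The algebra $P$ is unital, f.p. and tame, and $P\sim0$. Since $P/J=M_n(U(R))\sim R$, we have $J\sim\Omega\otimes R$. We construct a unital f.p. tame algebra $\Lambda\sim J$.

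**Definition of $\Lambda$.** Let $f_1,f_2$ be the units of the two factors of $P\times P$. Let $\Lambda$ be generated by $P\times P$ and elements $v=f_2vf_1$, $w=f_1wf_2$, subject to
$$(0,p)\,v=v\,(p,0)\quad(p\in P),\qquad vwv=v\,(r,0).\tag{4}$$
The first relation need only be imposed for generators of $P$, so $\Lambda$ is f.p.

From now on we write $p$ for either $(p,0)$ or $(0,p)$, as dictated by its position. By (4), $v\,a\,w\,b\,v=v\,arb$ for $a,b\in P$. Therefore
$$\begin{aligned}f_1\Lambda f_1&=P+PwvP,&\qquad f_1\Lambda f_2&=PwP+PwvPwP,\\ f_2\Lambda f_1&=vP,& f_2\Lambda f_2&=P+vPwP.\end{aligned}\tag{5}$$

**$\Lambda$ is tame.** Write $p_i\in P^{\otimes3}$ for $p$ placed in the $i$th tensor factor. Define $\Theta:\Lambda\to M_4(P^{\otimes3})$ by
$$(p,q)\mapsto\operatorname{diag}(p_1,p_2,q_2,q_3),\qquad v\mapsto\varepsilon_{32},\qquad w\mapsto\varepsilon_{13}+(1\otimes r\otimes1)\varepsilon_{23}+\varepsilon_{24}.$$
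The relations (4) hold. To prove that $\Theta$ is injective it suffices to treat the four spaces in (5). The table lists some entries of the image of a general element of each.

| Element | Entries of its image |
|---|---|
| $vp$ | $(3,2)$: $p_2$ |
| $p+\sum awvb$ | $(1,1)$: $p_1$; $\quad(1,2)$: $\sum a\otimes b\otimes1$ |
| $p+\sum vawb$ | $(4,4)$: $p_3$; $\quad(3,4)$: $\sum1\otimes a\otimes b$ |
| $\sum awb+\sum a'wvb'wc'$ | $(1,4)$: $\sum a'\otimes b'\otimes c'$ |

In the first three rows, vanishing of the listed entries forces the element to vanish. In the last row, vanishing of the $(1,4)$ entry forces the second sum to vanish. The $(1,3)$ entry is then $\sum a\otimes b\otimes1$, which determines the first sum. So $\Theta$ is injective, and $\Lambda$ is tame by Lemma 3.4.

**The class of $\Lambda$.** Let $I$ be the ideal generated by $v$ and $w$. Then $\Lambda/I=P\times P\sim0$, so $\Lambda\sim I$. Define $\phi:\Lambda\to M_2P$ by
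$$(p,q)\mapsto\operatorname{diag}(p,q),\qquad v\mapsto\varepsilon_{21},\qquad w\mapsto r\varepsilon_{12}.$$
By (5),
$$\phi(I)=\begin{pmatrix}J&J\\P&J\end{pmatrix}.$$
This contains $M_2J$ as an ideal with square-zero quotient, so $\phi(I)\sim J$.

Let $K=I\cap\ker\phi$. Since $\phi$ is injective on $f_2\Lambda f_1=vP$, we have $vKv=0$. Since $w(P\times P)w=0$, we have $I^2\subset\Lambda v\Lambda$. Hence
$$K^5\subset I^2KI^2\subset\Lambda vKv\Lambda=0.$$
By (K2), $I\sim\phi(I)$. Thus $\Lambda\sim J\sim\Omega\otimes R$.

By (K3) and Lemma 3.4, $U(\sigma)\otimes\Lambda$ is the required algebra. ∎

## 7. A Higman theorem in $kk$

We use Higman's theorem [H]: every f.g. recursively presented group embeds in a f.p. group. Belyaev [Be] proved an analogous embedding theorem for algebras. Here we need to preserve the $kk$-class instead. We pass through groups because a subgroup algebra is a bimodule summand of the group algebra.

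**Lemma 7.1.** *Let $R\ne0$ be unital, f.g. and recursively presented. Then $M_3R\cong\ell[\Gamma]/I$, where $\Gamma$ is a f.g. recursively presented group and $I$ is a f.g. two-sided ideal.*

*Proof.* Write $R=\ell\otimes_{\ell_0}R_0$. Choose a finite list $a=(a_\nu)$ in $R_0$ consisting of $1$, generators of the field $\ell_0$, and algebra generators of $R_0$. Clearing denominators shows that the unital $\ell$-algebra $R$ is presented on the $a_\nu$ by two kinds of relations: those identifying the scalar $a_\nu$ with their values in $\ell$, and all identities $f(a)=0$ that hold in $R_0$ and have integer coefficients.

Put $g_{ik}(x)=1+x\varepsilon_{ik}$ for $i\ne k$, and let $\Gamma\subset GL_3(R_0)$ be generated by the $g_{ik}(a_\nu)$. Equality in $R_0$ is r.e., so $\Gamma$ is recursively presented. For distinct $i,k,l$ we have the Steinberg relations
$$g_{ik}(x)g_{ik}(y)=g_{ik}(x+y),\qquad[g_{ik}(x),g_{kl}(y)]=g_{il}(xy).\tag{6}$$
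So $\Gamma$ contains $g_{ik}(f(a))$ for every integer polynomial $f$.

In $\ell[\Gamma]$ put $m_{ik}=g_{ik}(1)-1$ for $i\ne k$, and $m_{ii}=m_{i,i+1}m_{i+1,i}$ with indices modulo $3$. Put $b_\nu=\sum_im_{i1}g_{12}(a_\nu)m_{2i}$. Let $I$ be the ideal imposing the following finitely many relations:

- the $m_{ik}$ are matrix units with $\sum m_{ii}=1$;
- $g_{ik}(a_\nu)=1+b_\nu m_{ik}$;
- $b_\nu=\lambda$ whenever $a_\nu$ is a scalar $\lambda$.

They hold in $M_3R$, so we obtain a map $Q=\ell[\Gamma]/I\to M_3R$.

In $Q$ the $b_\nu$ commute with the $m_{ik}$. By (6) and induction on $f$, we get $g_{ik}(f(a))=1+f(b)m_{ik}$ in $Q$ for every integer polynomial $f$. So $f(a)=0$ implies $f(b)m_{12}=0$, and hence $f(b)=0$. Thus $a_\nu\mapsto b_\nu$ and $\varepsilon_{ik}\mapsto m_{ik}$ define a homomorphism $M_3R\to Q$. The two maps are mutually inverse on generators. ∎

**Proposition 7.2.** *Every recursively presented algebra is $kk$-equivalent to a f.p. algebra.*

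*Proof.* By Lemmas 5.1 and 7.1 it suffices to treat $A=\ell[\Gamma]/I$, with $\Gamma$ and $I$ as above. Embed $\Gamma$ in a f.p. group $G$ and put $C=\ell[G]\otimes L$. Then $C$ is f.p. and $C\sim0$. Moreover $C=\ell[\Gamma]\oplus C'$ as an $\ell[\Gamma]$-bimodule, for a suitable $C'$.

Let $E$ be obtained from the unital algebra $C$ by adjoining an element $e$ subject to
$$e^2=e,\qquad e\gamma=\gamma e\quad(\gamma\in\Gamma),\qquad eI=0 .$$
It is enough to impose these on generators of $\Gamma$ and of $I$, so $E$ is f.p. Since $E/EeE=C\sim0$, Lemma 2.2 gives $E\sim eEe$.

To compute this corner, let
$$M=A\otimes_{\ell[\Gamma]}C'\otimes_{\ell[\Gamma]}A,$$
and let $N$ be the tensor algebra of the $A$-bimodule $M$. By (K2), $N\sim A$. Let $c\mapsto[c]$ be the natural $\ell[\Gamma]$-bimodule map $C=\ell[\Gamma]\oplus C'\to A\oplus M\subset N$. It satisfies $[1]=1$. The relations of $E$ give a homomorphism $\psi:N\to eEe$ with $\psi([c])=ece$. It is onto, because the elements $ece$ generate $eEe$.

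Let $C$ act on $C\otimes_{\ell[\Gamma]}N$ by left multiplication, and let
$$e\cdot(c\otimes n)=1\otimes[c]n .$$
This operator is idempotent, commutes with $\Gamma$, and satisfies $eI=0$. So $E$ acts, and $\psi(n)\cdot(1\otimes1)=1\otimes n$ for all $n\in N$. The map $n\mapsto1\otimes n$ is injective, since $\ell[\Gamma]$ is a bimodule summand of $C$. Hence $\psi$ is an isomorphism, and $E\sim N\sim A$. ∎

**Proof of Theorem A(b).** If $S$ is f.p., take $R'=S$. Conversely, suppose $R\sim R'$ with $R'$ recursively presented. By Propositions 7.2 and 6.1, $R\sim A$ for a nonzero unital f.p. tame algebra $A$. Transport $\xi$ to $KH_0(A)$ and apply Corollary 4.3. ∎

## 8. Proof of Theorem B

Let $\mathcal R$ be the class of objects of $kk$ isomorphic to $j(R)$ for some recursively presented $R$. It is closed under shifts, by (K3). By Theorem A it suffices to show that $\mathcal R$ contains the triangulated subcategory generated by $j(\ell)$.

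First let $X\in\mathcal R$ and $\xi:j(\ell)\to X$. By Theorem A(b) we may assume that $\xi$ is induced by the unit map $\ell\to S$ of a f.p. algebra. Pulling back the path extension of $S$ along this map shows that the cone of $\xi$ is, up to shift, represented by
$$\ell z+\Omega\otimes S\ \subset\ S[z].$$
This algebra is recursively presented. So $\operatorname{cone}(\xi)\in\mathcal R$.

Let $\mathcal C$ be the class of objects $Z$ such that every map from a shift of $Z$ to an object of $\mathcal R$ has its cone in $\mathcal R$. It is closed under shifts and isomorphisms, and we have just shown that it contains $j(\ell)$.

Let $Z'\to Z\to Z''$ be a distinguished triangle with $Z',Z''\in\mathcal C$, and let $Z\to X$ be a map with $X\in\mathcal R$. The cone $X'$ of $Z'\to X$ lies in $\mathcal R$. By the octahedral axiom, the cone of $Z\to X$ is the cone of a map $Z''\to X'$, so it lies in $\mathcal R$. The same argument applies to shifts of $Z$. Hence $\mathcal C$ is a triangulated subcategory. Taking $X=0$ in its definition gives $\mathcal C\subset\mathcal R$. ∎

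## 9. Proof of Theorem C

In this section $A,B,C$ are matrices and $\mathcal O=\mathcal O^C_{A,B}$. We use the following facts from [C].

Let $E$ be the graph with edges $e_{vw,i}$ from $v$ to $w$, for $0\le i<A_{vw}$. By [C, §§3 and 5], $\mathcal O$ contains the Leavitt path algebra $L(E)$ and invertible elements $t_v$ of the corners $v\mathcal Ov$. It is spanned by the elements $\alpha t_w^k\beta^*$, with $k\in\mathbb Z$ and $\alpha,\beta$ paths ending at $w$. Moreover
$$t_ve_{vw,i}\in\ell^\times e_{vw,i'}\,t_w^q,\qquad\text{where } i+B_{vw}=qA_{vw}+i',\quad 0\le i'<A_{vw}.\tag{7}$$

By [C, §7], the endomorphisms of $j(L_1)^m=j(\ell)^m\oplus j(\sigma)^m$ are the matrices $\left(\begin{smallmatrix}M&P\\0&N\end{smallmatrix}\right)$, with $M,N$ over $\mathbb Z$ and $P$ over $\ell^\times$. For $A,B,C$ of size $m$,
$$j(\mathcal O)\cong\operatorname{cone}\begin{pmatrix}I-A^t&C^*\\0&I-B^t\end{pmatrix},\qquad C^*_{vw}=C_{wv}^{-1}.\tag{8}$$

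**Part (a).** The algebra $L(E)$ is SPI by [AAS, Theorem 3.1.10]. We show that $x\mathcal O\cap L(E)\ne0$ for every nonzero $x\in\mathcal O$. This suffices. Every nonzero right ideal of $\mathcal O$ then contains an infinite idempotent, and every nonzero ideal contains all the vertices.

Write $x$ as a combination of elements $\alpha t_w^k\beta^*$, and let $d$ exceed all the lengths $|\beta|$. Each vertex $v$ equals $\sum\gamma\gamma^*$, summed over the paths of length $d$ starting at $v$. So $x\gamma\ne0$ for some path $\gamma$ of length $d$. Let $w$ be its endpoint. By (7) there is an integer $K\ge1$ with
$$x\gamma=\sum_{\alpha}\sum_{|k|\le K}\lambda_{\alpha,k}\,\alpha t_w^k,$$
where the paths $\alpha$ end at $w$ and some $\lambda_{\alpha,k}\ne0$.

Put $a=A_{ww}\ge2$ and choose $m$ with $a^m>2K$. For $0\le n<a^m$ with base-$a$ expansion $n=\sum n_ia^i$, put $\mu_n=e_{ww,n_0}\cdots e_{ww,n_{m-1}}$. Since $B_{ww}=1$, relation (7) describes addition of $1$ with carries. Thus $t_w\mu_n\in\ell^\times\mu_{n+1}$ for $n<a^m-1$. Hence
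$$x\gamma\mu_K=\sum_{\alpha}\sum_{|k|\le K}\lambda_{\alpha,k}c_k\,\alpha\mu_{K+k},\qquad c_k\in\ell^\times .$$
The paths $\alpha\mu_{K+k}$ are pairwise distinct, so they are linearly independent in $L(E)$. Therefore $0\ne x\gamma\mu_K\in L(E)$.

**Part (b).** Let $\left(\begin{smallmatrix}M&P\\0&N\end{smallmatrix}\right)$ be an endomorphism of $j(L_1)^n$, and let $m>n$. Its cone is unchanged if we take the direct sum with the identity of $j(L_1)^{m-n}$. It is also unchanged if we then multiply on either side by invertible block diagonal integer matrices. So we may perform invertible integer row and column operations on $M\oplus I_{m-n}$ and on $N\oplus I_{m-n}$ independently.

In $M\oplus I_{m-n}$, add the last column to all the others. The last row becomes $(1,\dots,1)$. Add large multiples of it to the other rows, and then change all signs. The result has all entries $\le-1$. It therefore equals $I-A^t$, where $A_{vw}\ge1$ and $A_{vv}\ge2$ for all $v,w$.

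Diagonalize $N\oplus I_{m-n}$ and permute its rows cyclically. The result has zero diagonal, so it equals $I-B^t$ with all $B_{vv}=1$.

Since $A$ has no zero entries, there is no support restriction on $B$ or $C$. So the resulting upper right block is $C^*$ for an admissible twist $C$. Taking $m=n+1$ and using (8) proves the first assertion.

For a KSPI pair of size $m$, (8) gives $KH_0(\mathcal O)=\operatorname{coker}(I-A^t)$. This has rank at most $m-1$, because $A\ne I$. The cone of the zero endomorphism of $j(L_1)^n$ has $KH_0=\mathbb Z^n$, so it requires $m\ge n+1$.

**Part (c).** Take $m=n+2$ and choose $A$ as above. Diagonalize $N$ to $\Delta=\operatorname{diag}(d_1,\dots,d_n)$. Choose an integer $K>\max|d_i|$, and put $y_i=iK$ and $z_i=-d_i-y_i$. Let
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Y=\begin{pmatrix}1&\cdots&1\\y_1&\cdots&y_n\end{pmatrix},\qquad Z=\begin{pmatrix}1&\cdots&1\\z_1&\cdots&z_n\end{pmatrix}^{t}.$$
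Then $N\oplus I_2$ is equivalent over $\mathbb Z$ to
$$\begin{pmatrix}I&0\\ZJ&I\end{pmatrix}\begin{pmatrix}J&0\\0&\Delta\end{pmatrix}\begin{pmatrix}I&JY\\0&I\end{pmatrix}=\begin{pmatrix}J&Y\\Z&\Delta+ZJY\end{pmatrix}.$$
The $(i,k)$ entry of $\Delta+ZJY$ is $\delta_{ik}d_i-d_i+(k-i)K$. So the matrix on the right has zero diagonal and no other zero entry. Writing it as $I-B^t$ gives a KSPI pair with all entries nonzero. Choose $C$ as before. By [C, Proposition 1.11], $\mathcal O^C_{A,B}$ is $K$-regular whenever $A$ and $B$ have the same zero entries. ∎
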